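# Paradan's jump formulas from Stokes' theorem and residues

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Duistermaat–Heckman polynomials. 3. Riemann–Roch numbers and multiplicities. 4. Two examples.

## 1. Introduction

Let a compact torus $T$ act on a connected symplectic manifold $(M,\Omega)$, with a proper moment map $\Phi:M\to\mathfrak t^*$ and a finite generic stabilizer. A *chamber* is a connected component of the set of regular values of $\Phi$. Each chamber $\mathfrak c$ carries two functions:

- the polynomial $\mathrm{DH}_{\mathfrak c}$ on $\mathfrak t^*$ that gives the density on $\mathfrak c$ of the image of the Liouville measure under $\Phi$ [DH];
- when $M$ is compact with a prequantum line bundle $L$, the periodic polynomial $\mathrm m_{\mathfrak c}$ on $\Lambda^*\times\mathbb Z$ whose value at $(\mu,k)$, for $k\ge1$ and $\mu/k\in\mathfrak c$, is the multiplicity of $\mu$ in $RR(M,L^k)$ [Mei, MS].

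Paradan [P] determined how both functions change from one chamber to the next. We give a short proof of his two formulas. Their statements need some notation.

Let $\mathfrak c_+$ and $\mathfrak c_-$ be chambers adjacent along a hyperplane $\Delta$. Fix a point $\xi$ of their open common facet, that is, the centre of a ball $B$ such that the two halves of $B\setminus\Delta$ lie in $\mathfrak c_+$ and $\mathfrak c_-$. Let $\beta\in\Lambda$ be the primitive normal to $\Delta$ that points towards $\mathfrak c_+$. It generates a circle $S$, and we choose a splitting $T=S\times H$. Let $u$ be the weight that vanishes on the Lie algebra $\mathfrak h$ of $H$ and satisfies $\langle u,\beta\rangle=1$.

Let $\mathcal Z$ be the finite set of components of $M^S$ that meet $\Phi^{-1}(\xi)$. For $Z\in\mathcal Z$, the quotient $Z_\xi=(Z\cap\Phi^{-1}(\xi))/H$ is a compact orbifold, with a symplectic form $\Omega_\xi$ and a curvature class $\omega_\xi\in\mathcal H^2(Z_\xi)\otimes\mathfrak h$. Let $N_Z$ be the normal bundle of $Z$, of complex rank $r=r_Z$. We write $n_1,\dots,n_r\in\mathbb Z\setminus\{0\}$ for the weights of $S$ on $N_Z$, and $x_1,\dots,x_r$ for the corresponding Chern roots on $Z_\xi$.

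**Theorem A** (Paradan). *Define $\alpha_p\in\mathcal H^{2p}(Z_\xi)$ by $\sum_p\alpha_p=\prod_j(1-x_j/n_j)^{-1}$. For $a=a'+tu\in\mathfrak t^*$ with $\langle a',\beta\rangle=0$,*
$$
(\mathrm{DH}_{\mathfrak c_+}-\mathrm{DH}_{\mathfrak c_-})(\xi+a)=\sum_{Z\in\mathcal Z}\frac1{\prod_j(-n_j)}\int_{Z_\xi}e^{\Omega_\xi+\langle a',\omega_\xi\rangle}\sum_{p\ge0}\alpha_p\,\frac{t^{\,r-1+p}}{(r-1+p)!}.
$$

Earlier cases are due to Guillemin–Lerman–Sternberg [GLS] and Brion–Procesi [BP].

For the second formula, split $N_Z=N_Z^+\oplus N_Z^-$ according to the sign of the $n_j$, and put
$$
s_Z^\pm=\sum_{\pm n_j>0}|n_j|,\qquad
\Theta_Z^\pm=(-1)^{\operatorname{rk}N_Z^\pm}\,\det N_Z^\pm\otimes\operatorname{Sym}\big(N_Z^\pm\oplus(N_Z^\mp)^*\big).
$$
Clearly $s_Z^++s_Z^-\ge r=\frac12\operatorname{codim}Z$. Each $S$-weight occurs in $\Theta_Z^\pm$ with finite rank. When $M$ is prequantized, $r_\Delta=\langle\xi,\beta\rangle$ is an integer, namely the weight of $S$ on $L|_Z$. Taking $S$-invariants, we define a virtual $H$-bundle of finite rank on $Z$:
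$$
\mathbb S^k_{Z,\mu}=\big(L^k\otimes\mathbb C_{-\mu}\otimes(\Theta_Z^+-\Theta_Z^-)\big)^S .
$$

**Theorem B** (Paradan). *Let $M$ be compact and prequantized. Put $s^\pm=\min_{Z\in\mathcal Z}s_Z^\pm$ and $q=\langle\mu,\beta\rangle-kr_\Delta$.*

*(a) For every $(\mu,k)\in\Lambda^*\times\mathbb Z$,*
$$
\mathrm m_{\mathfrak c_+}(\mu,k)-\mathrm m_{\mathfrak c_-}(\mu,k)=\sum_{Z\in\mathcal Z}RR(Z_\xi,\mathbb S^k_{Z,\mu}).
$$

*(b) This difference vanishes when $-s^-<q<s^+$.*

*(c) Fix a sign. Among the $Z$ with $s_Z^\pm=s^\pm$, keep those of largest dimension, and suppose that their ranks $\operatorname{rk}N_Z^\pm$ have the same parity. Then the difference is non-zero at some $(\mu,k)$ with $q=\pm s^\pm$. In particular, both bounds in (b) are sharp when $\mathcal Z$ has one element.*

With a single $Z$ these are Theorems A and B of [P]. The general versions are in §2.4 and §3.5 of that paper. The proofs there localize on the critical set of $\|\Phi-\xi\|^2$. They use equivariant forms with generalized coefficients for Theorem A, and transversally elliptic symbols for Theorem B.

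Here both theorems come from one application of Stokes' theorem, which expresses the jump of an integral over reduced spaces as a residue (Proposition 2.2). Theorem A is an instance of it. For Theorem B we write the Riemann–Roch number by Kawasaki's formula, as a sum of such integrals indexed by $(\zeta,h)\in S\times H$. The term $(\zeta,h)$ jumps by the residue at $\zeta$ of a rational form that depends only on $h$. The residue theorem therefore performs the sum over $S$, and the remaining sum over $H$ is Kawasaki's formula for $Z_\xi$.

Proposition 2.2 is due to Kalkman [Kal] and Guillemin–Kalkman [GK]. We reprove it with the Thom form device of Atiyah–Bott [AB], and claim no novelty for Section 2. The closest precedent for Section 3 is the work of Jeffrey–Kirwan [JK], who match residues at roots of unity with Kawasaki's terms to prove that quantization commutes with reduction for groups of rank one.

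Formulas of the same shape as our Theorem 3.2 were obtained by Metzler [Met] for circle actions, and by González–Woodward [GW, Theorem 6.10] and Szenes–Trapeznikova [ST] for algebraic quotients. The last two use localization in $K$-theory on Thaddeus's master space. The argument below treats arbitrary tori and orbifold quotients without a master space, an equivariant index on an orbifold, or a localization theorem in $K$-theory. When $M$ is a vector space, elementary proofs were given by Boysal–Vergne [BoV] and Berline–Vergne [BeV]. Szenes–Vergne [SV] treat Paradan's localization combinatorially for isolated fixed points.

Besides standard facts on equivariant forms and moment maps, we quote only Kawasaki's formula and the two classical theorems that produce $\mathrm{DH}_{\mathfrak c}$ and $\mathrm m_{\mathfrak c}$. Each of these is used within a single chamber.

### Notations

*We write $T=\mathfrak t/\Lambda$ and $\Lambda^*=\hom(\Lambda,\mathbb Z)$. The element $\exp X$ acts on $\mathbb C_\mu$ by $e^{2\pi i\langle\mu,X\rangle}$, and the weight $u$ identifies $S$ with the unit circle. Lebesgue measure on $\mathfrak t^*$ gives $\Lambda^*$ covolume $1$. We set $X_M(m)=\frac d{dt}\big|_0\exp(tX)m$ and $\iota(X_M)\Omega=d\langle\Phi,X\rangle$. Complex structures are invariant and compatible with $\Omega$, and symplectic spaces carry their symplectic orientation.*

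*An integral over an orbifold quotient includes, on each component, division by the order of the generic stabilizer. This absorbs the factor $|S_Z|^{-1}$ of [P], whose Pfaffian is our $\prod_j(-n_j)$. The weights of [P], and its $\Omega$ and $\Phi$ in the prequantized case, are $2\pi$ times ours.*

## 2. Duistermaat–Heckman polynomials

### 2.1. Equivariant classes on reduced spaces

We use the Cartan model [GS], with differential $D=d-\iota(X_M)$. Characteristic classes are equivariant, and classes may be formal series of unbounded degree. Thus $c_1(\mathbb C_\mu)=\mu$, the form $\Omega+\Phi$ is closed, and a prequantum bundle has $c_1(L)=[\Omega+\Phi]$.

Let a torus $K$ act locally freely on $P$, with a connection $\theta$ whose coordinates in a lattice basis are $\theta_1,\dots,\theta_\ell$. Forms on $P/K$ are the basic forms on $P$, and
$$
\int_{P/K}\alpha=\int_P\theta_1\cdots\theta_\ell\,\alpha ,
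$$
where $P$ is oriented by $\theta_1\cdots\theta_\ell$ followed by the orientation of $P/K$. Cartan's isomorphism $\mathcal H_K^*(P)\simeq\mathcal H^*(P/K)$ substitutes $d\theta$ for the variable $X$ and takes the horizontal part. The isomorphism and the integral can both be computed in stages. We use them to integrate equivariant classes over reduced spaces. The sign of $\omega_\xi$ is such that $a'\in\mathfrak h^*$ is sent to $-\langle a',\omega_\xi\rangle$.

In this language the Duistermaat–Heckman theorem [DH] reads as follows. For any $b\in\mathfrak c$, with $M_b=\Phi^{-1}(b)/T$,
$$
\mathrm{DH}_{\mathfrak c}(a)=\int_{M_b}e^{\Omega+\Phi-a},\qquad a\in\mathfrak t^*. \tag{2.1}
$$

### 2.2. Stabilizers over the wall

**Lemma 2.1.** *The infinitesimal stabilizer of a point of $\Phi^{-1}(B)$ is $0$ or $\mathbb R\beta$.*

*Proof.* On $M$, or on any invariant symplectic submanifold, the image of $d\Phi$ at a point is the annihilator of its infinitesimal stabilizer. Let $m\in\Phi^{-1}(B)$ have infinitesimal stabilizer $\mathfrak k\ne0$. Since the generic stabilizer is finite, the weights of $\mathfrak k$ on $\mathbf T_mM$ contain a basis of $\mathfrak k^*$. Let $\gamma$ be a vector of the dual basis.

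By the slice theorem there are points arbitrarily close to $m$ with infinitesimal stabilizer exactly $\mathbb R\gamma$: move along the weight spaces of the basis weights that vanish on $\gamma$. Near such a point, $\Phi$ maps the zero set of $\gamma_M$ onto an open piece of a hyperplane normal to $\gamma$. This piece consists of critical values, and all critical values in $B$ lie in $\Delta$. Hence $\gamma\in\mathbb R\beta$. As the vectors $\gamma$ span $\mathfrak k$, the lemma follows. $\square$

So $H$ acts locally freely on $\Phi^{-1}(B)$, and each $Z_\xi$ is an orbifold. The lemma also shows that $\Phi:Z\to\Delta$ is a proper submersion over $B\cap\Delta$. Consequently $\mathcal Z$ does not change when $\xi$ moves in $B\cap\Delta$.

### 2.3. The jump of an integral

Put $\xi_\pm=\xi\pm\varepsilon u$, with $\varepsilon>0$ so small that $\xi_\pm\in B$. Let $V\subset M$ be a closed invariant symplectic submanifold. It may have components of different dimensions, and $S$ may act trivially on some of them. Let $\nu$ be the normal bundle of $V^S$ in $V$, and put
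$$
V_{\xi_\pm}=(V\cap\Phi^{-1}(\xi_\pm))/T,\qquad Y=(V^S\cap\Phi^{-1}(\xi))/H .
$$
An equivariant class on $V$ restricts to an element of $\mathcal H^*(Y)[[u]]$. On each component of $Y$, the Euler class $\operatorname{Eul}(\nu)$ is a non-zero multiple of a power of $u$ plus nilpotent terms. It is therefore invertible in $\mathcal H^*(Y)[u,u^{-1}]$.

**Proposition 2.2** ([Kal, GK]). *For every equivariant class $\eta$ on $V$,*
$$
\int_{V_{\xi_+}}\eta-\int_{V_{\xi_-}}\eta=-\operatorname*{Res}_{u=0}\int_Y\frac{\eta}{\operatorname{Eul}(\nu)} .
$$

*Proof.* Only finitely many degrees contribute, so we may take $\eta$ homogeneous. Let
$$
W=\big(V\cap\Phi^{-1}([\xi_-,\xi_+])\big)/H .
$$
Since $u$ vanishes on $\mathfrak h$, this is a piece of a symplectic reduction of $V$ by $H$. By Lemma 2.1 it is a compact symplectic orbifold with boundary. The circle $S$ acts on it with moment map $\phi=\langle\Phi,\beta\rangle$. The boundary is $\partial_+\sqcup\partial_-$, with $\partial_\pm/S=V_{\xi_\pm}$. Again by Lemma 2.1, the zero set of $\beta_W$ is $Y$. It lies in the interior, and its normal bundle is induced by $\nu$.

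We work with invariant forms on $W$ with coefficients in $\mathbb C[u,u^{-1}]$, so that $D=d-u\,\iota(\beta_W)$. Represent $\eta$ by a closed form that is polynomial in $u$. On $W\setminus Y$ choose an invariant $1$-form $\theta$ with $\theta(\beta_W)=1$. Then $D\theta=d\theta-u$ is invertible, with inverse $-\sum_{i\ge0}(d\theta)^iu^{-i-1}$.

We first modify $\eta$ so that it vanishes near $Y$. Let $\pi:U\to Y$ be an invariant tubular neighbourhood in the interior of $W$, and $\tau$ an equivariant Thom form with compact support in $U$. Its restriction $\tau_0$ to $Y$ represents $\operatorname{Eul}(\nu)$ and is invertible. The closed form $\eta-\tau\,\pi^*(\eta|_Y/\tau_0)$ restricts to zero on $Y$. By the radial homotopy it equals $D\sigma$ on $U$, for some $\sigma$. Choose an invariant function $\rho$ with compact support in $U$, equal to $1$ near $Y$, and set
$$
\eta'=\eta-\tau\,\pi^*(\eta|_Y/\tau_0)-D(\rho\sigma).
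$$
This form is closed, vanishes near $Y$, and equals $\eta$ near $\partial W$. Hence $\eta'=D(\theta\eta'/D\theta)$ on all of $W$, and Stokes' theorem gives
$$
\int_W\eta-\int_Y\frac{\eta}{\operatorname{Eul}(\nu)}=\int_W\eta'=\int_{\partial W}\frac{\theta\,\eta}{d\theta-u}.
$$

Now take the coefficient of $u^{-1}$. The polynomial $\int_W\eta$ contributes nothing. The right side gives $-\int_{\partial W}\theta\,\eta(d\theta)$, where $\eta(d\theta)$ is obtained by substituting $d\theta$ for $u$.

Near the boundary of a component of dimension $2l$ we have $\Omega^l=-l\,d\phi\wedge\theta\wedge\Omega^{l-1}$, as one checks by contracting with $\beta_W$. So the boundary orientation of $\partial_\pm$ is that of $\mp\theta\wedge\Omega^{l-1}$. By §2.1,
$$
-\int_{\partial W}\theta\,\eta(d\theta)=\int_{V_{\xi_+}}\eta-\int_{V_{\xi_-}}\eta .\qquad\square
$$

### 2.4. Proof of Theorem A

Take $V=M$ and $\eta=e^{\Omega+\Phi-\xi-a}$. On $Z_\xi$ we have
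$$
\eta=e^{\Omega_\xi+\langle a',\omega_\xi\rangle}e^{-tu},\qquad \operatorname{Eul}(N_Z)=\prod_j(x_j+n_ju).
$$
Apply (2.1) and Proposition 2.2, and change $u$ into $-u$. The jump at $\xi+a$ is
$$
\sum_{Z\in\mathcal Z}\int_{Z_\xi}e^{\Omega_\xi+\langle a',\omega_\xi\rangle}\operatorname*{Res}_{u=0}\frac{e^{tu}}{\prod_j(x_j-n_ju)} .
$$
Theorem A follows, because
$$
\frac1{\prod_j(x_j-n_ju)}=\frac1{\prod_j(-n_j)}\sum_{p\ge0}\frac{\alpha_p}{u^{r+p}},\qquad
\operatorname*{Res}_{u=0}\frac{e^{tu}}{u^{r+p}}=\frac{t^{\,r-1+p}}{(r-1+p)!}.\qquad\square
$$

## 3. Riemann–Roch numbers and multiplicities

Compactness of $M$ and the bundle $L$ are not needed until §3.3.

### 3.1. Kawasaki's formula

Let $F$ be a complex $T$-bundle over a base fixed pointwise by $g\in T$. Let $\lambda_i$ be the eigenvalues of $g$ on $F$, and $y_i$ the corresponding equivariant Chern roots. Put
$$
\operatorname{Ch}_g(F)=\sum_i\lambda_ie^{y_i},\qquad
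\operatorname{Td}_g(F)=\prod_{\lambda_i=1}\frac{y_i}{1-e^{-y_i}}\ \prod_{\lambda_i\ne1}\frac1{1-\lambda_i^{-1}e^{-y_i}} .
$$
The class $\operatorname{Td}_g$ turns direct sums into products. For $\wedge_{-1}F^*=\sum_p(-1)^p\wedge^pF^*$ we have $\operatorname{Ch}_g(\wedge_{-1}F^*)=\prod_i(1-\lambda_i^{-1}e^{-y_i})$. Therefore
$$
\operatorname{Td}_g(F)\,\operatorname{Ch}_g(\wedge_{-1}F^*)=\operatorname{Eul}(F^g). \tag{3.1}
$$

For a regular value $b$ and a complex $T$-bundle $E$ on $M$, let $RR(M_b,E)$ be the Riemann–Roch number of the orbifold $M_b$ with coefficients in $(E|_{\Phi^{-1}(b)})/T$.

**Theorem 3.1** (Atiyah [A1], Kawasaki [Kaw]). *For a Hamiltonian torus action with proper moment map, and a regular value $b$,*
$$
RR(M_b,E)=\sum_{g\in T}\int_{(M^g)_b}\operatorname{Td}_g(\mathbf TM)\,\operatorname{Ch}_g(E).
$$

The sum is finite, since $T$ acts locally freely on the compact set $\Phi^{-1}(b)$. The formula is usually written with the tangent bundle of $M_b$. On $\Phi^{-1}(b)$ that bundle differs from $\mathbf TM$ by the trivial bundle $\mathfrak t\otimes\mathbb C$, whose class $\operatorname{Td}_g$ is $1$.

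### 3.2. The jump of a Riemann–Roch number

**Theorem 3.2.** *For every complex $T$-bundle $E$ on $M$,*
$$
RR(M_{\xi_+},E)-RR(M_{\xi_-},E)=\sum_{Z\in\mathcal Z}RR\Big(Z_\xi,\big(E\otimes(\Theta_Z^+-\Theta_Z^-)\big)^S\Big).
$$

*Proof.* Call the left side $J$. Apply Proposition 2.2 to each term of Kawasaki's formula, with $V=M^g$. Then $Y$ is the disjoint union of the $(Z^g)_\xi$, and $\nu=N_Z^g$ on $Z^g$. Since $\mathbf TM|_Z=\mathbf TZ\oplus N_Z$, identity (3.1) gives
$$
J=-\sum_{Z\in\mathcal Z}\sum_{g\in T}\operatorname*{Res}_{u=0}\int_{(Z^g)_\xi}\operatorname{Td}_g(\mathbf TZ)\,\frac{\operatorname{Ch}_g(E)}{\operatorname{Ch}_g(\wedge_{-1}N_Z^*)} . \tag{3.2}
$$

Write $g=(\zeta,h)\in S\times H$. As $S$ acts trivially on $Z$, we have $Z^g=Z^h$, and $\operatorname{Td}_g(\mathbf TZ)=\operatorname{Td}_h(\mathbf TZ)$ involves neither $\zeta$ nor $u$. A $T$-bundle on $Z$ splits as $F=\bigoplus_nF_n\otimes\mathbb C_{nu}$, where the $F_n$ are $H$-bundles. Put
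$$
\operatorname{Ch}_{z,h}(F)=\sum_nz^n\operatorname{Ch}_h(F_n).
$$
Then $\operatorname{Ch}_g(F)$ is the value of this Laurent polynomial at $z=\zeta e^u$. So the integral in (3.2) equals $f_{Z,h}(\zeta e^u)$, where
$$
f_{Z,h}(z)=\int_{(Z^h)_\xi}\operatorname{Td}_h(\mathbf TZ)\,\frac{\operatorname{Ch}_{z,h}(E)}{\operatorname{Ch}_{z,h}(\wedge_{-1}N_Z^*)} .
$$

The denominator is $\prod_j(1-w_j)$, where $w_j=\lambda_j^{-1}z^{-n_j}e^{-x_j}$ and the $\lambda_j$ are the eigenvalues of $h$ on $N_Z$. Its part of cohomological degree $0$ vanishes only for $|z|=1$, and the rest is nilpotent. Hence $f_{Z,h}$ is a rational function whose poles in $\mathbb C^\times$ lie on the unit circle. It is zero for all but finitely many $h$.

The substitution $z=\zeta e^u$ turns $du$ into $dz/z$. By the residue theorem, (3.2) becomes
$$
J=-\sum_{Z,h}\ \sum_{|\zeta|=1}\operatorname*{Res}_{z=\zeta}f_{Z,h}(z)\frac{dz}z=\sum_{Z,h}\big(\operatorname{CT}_0f_{Z,h}-\operatorname{CT}_\infty f_{Z,h}\big),
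$$
where $\operatorname{CT}_0$ and $\operatorname{CT}_\infty$ are the constant terms of the Laurent expansions at $0$ and at $\infty$.

At $z=0$, the factor $(1-w_j)^{-1}$ expands as $\sum_{i\ge0}w_j^i$ if $n_j<0$, and as $-w_j^{-1}\sum_{i\ge0}w_j^{-i}$ if $n_j>0$. The product of these series is $\operatorname{Ch}_{z,h}(\Theta_Z^+)$. At $z=\infty$ the two cases are exchanged, and the product is $\operatorname{Ch}_{z,h}(\Theta_Z^-)$. Taking the constant term selects the $S$-invariant part, so
$$
J=\sum_{Z\in\mathcal Z}\ \sum_{h\in H}\int_{(Z^h)_\xi}\operatorname{Td}_h(\mathbf TZ)\,\operatorname{Ch}_h\Big(\big(E\otimes(\Theta_Z^+-\Theta_Z^-)\big)^S\Big).
$$
The inner sum is Kawasaki's formula for the Hamiltonian $H$-manifold $Z$ at the regular value $\xi|_{\mathfrak h}$. $\square$

### 3.3. Proof of Theorem B

Let $M$ be compact and prequantized. We recall where $\mathrm m_{\mathfrak c}$ comes from. If $k\ge1$ and $\mu/k$ is a regular value, the multiplicity of $\mu$ in $RR(M,L^k)$ equals $RR(M_{\mu/k},L^k\otimes\mathbb C_{-\mu})$ [Mei, MS]. Over a chamber, $\Phi$ is an equivariantly locally trivial fibration, so the integrals of Theorem 3.1 do not depend on $b\in\mathfrak c$. For $E=L^k\otimes\mathbb C_{-\mu}$ they are periodic polynomials in $(\mu,k)$. A periodic polynomial is determined by its values on an open cone, so
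$$
\mathrm m_{\mathfrak c}(\mu,k)=RR(M_b,L^k\otimes\mathbb C_{-\mu})\qquad\text{for all }b\in\mathfrak c,\ (\mu,k)\in\Lambda^*\times\mathbb Z .
$$
In the body of [P] this equality is the definition of $\mathrm m_{\mathfrak c}$.

**(a)** Apply Theorem 3.2 to $E=L^k\otimes\mathbb C_{-\mu}$.

**(b)** The circle $S$ acts on $E|_Z$ with weight $-q$. Thus $\mathbb S^k_{Z,\mu}$ is $E$ tensored with the part of weight $q$ of $\Theta_Z^+-\Theta_Z^-$. The weights of $\Theta_Z^+$ are at least $s_Z^+$, and those of $\Theta_Z^-$ are at most $-s_Z^-$. So every $\mathbb S^k_{Z,\mu}$ vanishes when $-s^-<q<s^+$.

**(c)** First note that $s^++s^->0$. Otherwise $\langle\Phi,\beta\rangle$ would have a local minimum and a local maximum at the same level. Its local extrema are global [A2], so it would be constant and $S$ would act trivially.

By §2.2 we may assume that $\xi$ is rational. Let $Z_0$ be one of the components kept in (c), let $2d=\dim(Z_0)_\xi$, and let $P_0$ be a component of $Z_0\cap\Phi^{-1}(\xi)$. The subgroup of $T$ that fixes $P_0$ pointwise acts on $\det N_{Z_0}^\pm|_{P_0}$ by a character. Extend this character to a weight $\mu_0$ of $T$. The subgroup contains $S$, so $\langle\mu_0,\beta\rangle=\pm s^\pm$.

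Let $k$ run over the positive multiples of a sufficiently divisible integer. Then $k\xi\in\Lambda^*$, and the stabilizers in $H$ of points of $\Phi^{-1}(\xi)$ act trivially on the fibres of $L^k\otimes\mathbb C_{-k\xi}$. Consequently $\operatorname{Ch}_h(L^k\otimes\mathbb C_{-k\xi})=e^{k\Omega_\xi}$ on each $(Z^h)_\xi$.

Put $\mu=\mu_0+k\xi$, so that $q=\pm s^\pm$. Since $s^++s^->0$, no $\Theta_Z^\mp$ has a part of weight $q$. Thus $\mathbb S^k_{Z,\mu}=0$ unless $s_Z^\pm=s^\pm$, and in that case
$$
\mathbb S^k_{Z,\mu}=\pm(-1)^{\operatorname{rk}N_Z^\pm}\,(L^k\otimes\mathbb C_{-k\xi})\otimes(\det N_Z^\pm\otimes\mathbb C_{-\mu_0}).
$$
By (a) and Theorem 3.1, the jump is then a polynomial in $k$ of degree at most $d$. Only the $Z$ kept in (c) contribute to the coefficient of $k^d$. For such a $Z$, a component $P$ of $Z\cap\Phi^{-1}(\xi)$ contributes
$$
\pm(-1)^{\operatorname{rk}N_Z^\pm}\Big(\sum_{h\in\Gamma_P}\chi_P(h)\Big)\int_{P/H}\frac{\Omega_\xi^d}{d!}.
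$$
Here $\Gamma_P\subset H$ is the finite group that fixes $P$ pointwise, and $\chi_P$ is its character on $\det N_Z^\pm\otimes\mathbb C_{-\mu_0}$.

The integrals are positive, and the signs agree by hypothesis. Each character sum is $0$ or $|\Gamma_P|$, and for $P_0$ it is $|\Gamma_{P_0}|$. So the coefficient of $k^d$ is non-zero, and the jump is non-zero for large $k$. $\square$

## 4. Two examples

### 4.1. The projective plane

Let the circle act on $\mathbb{CP}^2$ so that the sections of $L=\mathcal O(1)$ have weights $0,1,3$. The chambers $(0,1)$ and $(1,3)$ meet at the image of a fixed point with normal weights $1$ and $-2$. Hence $s^+=1$, $s^-=2$ and $q=\mu-k$. The rational function of §3.2 is
$$
f(z)=\frac{z^{-q}}{(1-z^{-1})(1-z^2)},
$$
and its poles at $1$ and $-1$ give
$$
\mathrm m_{\mathfrak c_+}-\mathrm m_{\mathfrak c_-}=\Big(-\frac q2-\frac14\Big)+\frac{(-1)^q}4 .
$$
For $q=-2,-1,0,1$ this equals $1,0,0,-1$, in agreement with Theorem B. The pole at $-1$ records the orbifold point of order $2$ that the reduced space acquires at the wall.

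### 4.2. Vector partition functions

Let $M=\bigoplus_i\mathbb C_{-\gamma_i}$, where the weights $\gamma_i$ span $\mathfrak t^*$ and lie in an open half-space. The moment map is proper, so Theorem 3.2 applies as it stands.

The periodic polynomial that gives the partition function of the $\gamma_i$ on a chamber $\mathfrak c$ is $P_{\mathfrak c}(\mu)=RR(M_b,\mathbb C_{-\mu})$, for $b\in\mathfrak c$. Let $P_{\mathfrak c'}$ be the corresponding function for the weights lying in $\Delta$ and their chamber $\mathfrak c'$ containing $\xi$.

Here $Z=M^S$ and $N_Z$ is a trivial bundle. So $\Theta_Z^+-\Theta_Z^-$ is a formal character $\sum_\lambda\delta(\lambda)\,\mathbb C_\lambda$, and Theorem 3.2 becomes
$$
P_{\mathfrak c_+}(\mu)-P_{\mathfrak c_-}(\mu)=\sum_{\lambda\in\Lambda^*\cap\Delta}\delta(\mu-\lambda)\,P_{\mathfrak c'}(\lambda).
$$
This is the convolution formula of [P, Theorem 5.2].
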